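# Logarithmic confinement of short laser pulses in complex random media from the exact wave equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive long-time bounds on two time-of-flight observables, the disorder-averaged transmitted intensity $I(t)$ and its transverse mean square width $\sigma^2(t)$, from the three-dimensional scalar wave equation. No diffusion or self-consistent approximation is made. The medium is a powder of mono- or polydisperse dielectric spheres, some of them lossless or nearly so, in an environment of random absorbers that may be arbitrarily dilute and weak. For every filling fraction, refractive index $n>1$ and wavelength we prove that $\sigma^2(t)\le C\ln^6t$ and $I(t)\ge\exp(-C\ln^3t)$ at long times. For a slab with bounded radii the tail is $I(t)=\exp[-(\ln t)^{3+o(1)}]$. The width bound follows from an inequality between the two observables that holds at all times. Random absorption therefore excludes asymptotically diffusive growth of the averaged width, whether or not the lossless medium is Anderson localized.

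**Keywords:** wave propagation in random media, time of flight, transverse confinement, absorption, Anderson localization, Mie scatterers

## I. Introduction

Short pulses are among the most informative probes of strongly scattering matter. Two signals are commonly recorded behind a sample: the total intensity $I(t)$ and the mean square width $\sigma^2(t)$ of its transverse profile. Diffusion predicts an exponential decay of the first and a linear growth of the second. A slow tail and an arrested width have been used to identify Anderson localization of ultrasound [1] and microwaves [2], and have been debated for light in TiO$_2$ powders [3]. The width is especially valued because a uniform absorption rate cancels from it. Within self-consistent theory, Cherroret, Skipetrov and van Tiggelen concluded that absorption cannot bend or saturate $\sigma^2(t)$ [4].

Lubatsch and Frank [5] placed the loss or gain inside the scatterers and solved a Vollhardt–Wölfle theory numerically in space and time. For TiO$_2$ spheres at $kl_s=3.62$, well away from the Ioffe–Regel condition, they found a tail above the diffusive exponential and a plateau of $\sigma^2(t)$ that depends on absorption. They suggested that the plateau alone does not indicate localization. Since both [4] and [5] rest on approximate closures, neither determines what the wave equation itself implies.

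Several neighboring results are known. Rigorous localization of classical waves has been obtained near spectral gaps [6]. Saddle-point arguments attribute slow tails in conductors, including the form $\exp(-C\ln^3t)$, to rare long-lived states [7]. Rings have been identified as such states in dielectric films [8], and circular chains of spheres have exponentially large quality factors [9]. Rare loss-free regions control the survival of diffusing particles [10] and of light in one-dimensional lossy lattices [11]. In lattices with random loss, wave packets that are normalized sample by sample spread by jumps, with power laws [12]. The width in [4,5] is a different quantity, because the intensity is averaged before it is normalized. We know of no previous proof of its confinement for the wave equation at arbitrary scattering strength.

In this article we give such a proof. We first show that Poisson absorbers confine the averaged intensity exponentially in space, uniformly in time and for any arrangement of the scatterers. This gives $\sigma(t)\lesssim\ln[1/I(t)]$. We then show that rare rings of spheres keep $I(t)$ above $\exp(-C\ln^3t)$. Together these estimates bound $\sigma^2(t)$ by $C\ln^6t$, which is a rigorous counterpart, up to logarithms, of the plateau in [5]. The loss must vary in space, and gain is not treated.

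The ring geometry is taken from [8,9]. Weighted estimates combined with percolation are familiar for positive random potentials [13], as are unique continuation estimates for damped waves [14]. Our main external tool is a theorem of Bourgain and Klein [15].

## II. Wave theory for multiple scattering in absorbing powders

### A. Wave equation and observables

We set the speed of light to one, write $x=(\boldsymbol\rho,z)$, and consider

$$
\epsilon(x)\,\partial_t^2u+\gamma(x)\,\partial_tu-\Delta u=p(t)\chi(x). \tag{1}
$$

The complex permittivity at frequency $\omega$ is $\epsilon+i\gamma/\omega$. The medium is specified as follows.

**(M1) Scatterers.** Their centers form a Poisson process of positive density, either in the layer $0<z<L$ (the *slab*) or in all space (the *bulk*). The radii are positive, independent and identically distributed, with a finite third moment. We put $\epsilon=n^2>1$ on the union of the spheres and $\epsilon=1$ elsewhere. The spheres carry independent, identically distributed conductivities $\gamma_i\in[0,\gamma_{\max}]$, independent of their radii.

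**(M2) Absorbers.** These are balls of radius $a_0>0$ and conductivity $\gamma_0>0$. Their centers form an independent Poisson process of density $\nu_0>0$ outside the layer, and of density $\nu_0$ or $0$ inside it. The function $\gamma(x)$ is the largest conductivity among all balls covering $x$, and zero if there is none.

**(M3) Weakly lossy scatterers.** For some $m_0>0$ and all small $\eta$, $\mathrm{Prob}(\gamma_i\le\eta)\ge\eta^{m_0}$. Any positive fraction of lossless spheres suffices, as does a uniform distribution on $[0,\gamma_{\max}]$.

The pulse spectrum $\hat p(\omega)=\int p(t)e^{i\omega t}dt$ is supported in $[\omega_-,1]$ with $\omega_->0$. The top of its support defines the unit of frequency. We assume $|\partial_\omega^k\hat p|\le C^{k+1}(k!)^2$, which holds for a Gaussian multiplied by the usual exponential bump function. Then $p$, its derivatives and its decaying primitive $p_1$ are $O(e^{-c\sqrt{|t|}})$. The focused source $\chi\in L^2$ is nonnegative, nonzero and supported within distance $\pi/(10n)$ of the origin.

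The observables are

$$
T(\boldsymbol\rho,t)=\int_L^{L+1}\!\langle|u|^2\rangle\,dz,\qquad
I(t)=\int T\,d^2\rho,\qquad
\sigma^2(t)=\frac{\int\rho^2T\,d^2\rho}{I(t)}, \tag{2}
$$

where brackets denote the disorder average. Constants $c,C>0$ may depend on the model parameters, including $L$ and the pulse, but not on time or on the realization. The symbol $\|\cdot\|_A$ denotes the $L^2$ norm on $A$.

Let $G(\tau)$ solve the homogeneous equation with $G(0)=0$ and $\epsilon\,\partial_\tau G(0)=\chi$. Its energy does not increase, so $\|\partial_\tau G\|^2+\|\nabla G\|^2\le\|\chi\|^2$. It propagates with speed at most one. The retarded solution of Eq. (1) is

$$
u(t)=\int_0^\infty p(t-\tau)G(\tau)\,d\tau=\int_0^\infty p_1(t-\tau)\,\partial_\tau G(\tau)\,d\tau. \tag{3}
$$

Its time spectrum lies in $[\omega_-,1]$, and in every realization

$$
\|\partial_t^ku(t)\|_{H^1}\le C_k,\qquad \|\partial_t^ku(t)\|_{H^1}\le C_ke^{-c\sqrt{|t|}}\quad\text{for }t<0. \tag{4}
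$$

Inserting $e^{-\eta\tau}$ in Eq. (3) gives

$$
u(t)=\lim_{\eta\downarrow0}\int\frac{d\omega}{2\pi}\,\hat p(\omega)e^{-i\omega t}H^{-1}\chi,\qquad H=-\Delta+V-iW, \tag{5}
$$

with $V=-(\omega^2-\eta^2)\epsilon+\eta\gamma$ and $W=\omega\gamma+2\omega\eta\epsilon$. For $\omega\in[\omega_-,1]$ and $0\le\eta\le1$, both functions are uniformly bounded, $W\ge0$, and $W\ge\omega_-\gamma_0$ on the absorbers.

### B. Control of the field by the absorbed power

We use the following result, Theorem 3.2 of [15], which is restated as Theorem 2.1 of [16].

**Unique continuation.** *Let $\Omega\subset\mathbb R^D$ be open, let $\psi\in H^2(\Omega)$ and $V$ be real, and let $|V|\le K$. Let $\Theta\subset\Omega$ be bounded and measurable with $\|\psi\|_\Theta>0$. Suppose that $0<\delta\le\min\{\mathrm{dist}(b,\Theta),1/24\}$, $Q=\sup_{x\in\Theta}|x-b|\ge1$ and $B(b,6Q+2)\subset\Omega$. Then, with $m_D$ depending only on $D$,*

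$$
\Big(\frac\delta Q\Big)^{m_D(1+K^{2/3})\left(Q^{4/3}+\ln\frac{\|\psi\|_\Omega}{\|\psi\|_\Theta}\right)}\|\psi\|_\Theta^2
\le\|\psi\|^2_{B(b,\delta)}+\delta^2\|(-\Delta+V)\psi\|_\Omega^2. \tag{6}
$$

For $j\in\mathbb Z^3$ write $\|w\|_j=\|w\|_{B(j,2)}$. Call a dyadic cube of side at least one *empty* if it contains no absorber center. Let $Q_j$ be the side of the largest empty dyadic cube containing $j$, with $Q_j=1$ if there is none. Some absorber center then lies within distance $4Q_j$ of $j$. Define

$$
h_j=C_1Q_j^{4/3}\ln(2Q_j),\qquad \Pi_j=\sup_m\big(h_m-\tfrac12|j-m|\big). \tag{7}
$$

**Lemma 1.** *If $C_1$ is large enough, every $w\in H^2(\mathbb R^3)$ satisfies*

$$
\|w\|_j^2\le e^{2\Pi_j}\sum_ke^{-|j-k|}f_k^2,\qquad f_k^2=\|\sqrt W\,w\|_k^2+\|Hw\|_k^2. \tag{8}
$$

*Proof.* Fix a site $m$ and an absorber center $b$ with $|b-m|\le4Q_m$. Take $\delta=\min\{a_0,1/24\}$, $\Theta=B(m,2)\setminus B(b,\delta)$ and $\Omega=B(m,50Q_m)$. Let $0<\lambda<1$.

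If $\|w\|_\Theta>\lambda\|w\|_\Omega$, apply Eq. (6) to whichever of $\mathrm{Re}\,w$ and $\mathrm{Im}\,w$ has the larger norm on $\Theta$. Here $(-\Delta+V)w=Hw+iWw$, and $\|w\|_{B(b,\delta)}\le C\|\sqrt W\,w\|_\Omega$. Including the opposite case, we obtain

$$
\|w\|_m\le\lambda\|w\|_\Omega+e^{C(Q_m^{4/3}+\ln\frac1\lambda)\ln(2Q_m)}\big(\|\sqrt W\,w\|_\Omega+\|Hw\|_\Omega\big). \tag{9}
$$

Covering $\Omega$ by balls $B(k,2)$ shows that any function $v$ obeys $\|v\|_\Omega\le e^{C_2Q_m}\sup_ke^{-|m-k|}\|v\|_k$. Choose $\lambda=\frac12e^{-C_2Q_m}$ and set $M_m=\sup_ke^{-|m-k|}\|w\|_k<\infty$. For large $C_1$, Eq. (9) becomes

$$
\|w\|_m\le\tfrac12M_m+\tfrac12e^{h_m}\sup_ke^{-|m-k|}f_k .
$$

Multiply by $e^{-|j-m|}$ and take the supremum over $m$. Since $e^{-|j-m|}M_m\le M_j$, the first term can be moved to the left. Hence

$$
\|w\|_j\le M_j\le\sup_{m,k}e^{h_m-|j-m|-|m-k|}f_k\le e^{\Pi_j}\sup_ke^{-|j-k|/2}f_k.\qquad\blacksquare
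$$

For dyadic $Q\ge2L+2$, a cube of side $Q$ is empty with probability at most $e^{-\nu_0Q^3/2}$. Because $Q^3$ dominates $Q^{4/3}\ln Q$, every exponential moment of $h_m$ is bounded uniformly in $m$. The same holds for $\Pi_j$, since $e^{s\Pi_j}\le\sum_me^{sh_m-s|j-m|/2}$ for $s>0$.

### C. Flux balance and confinement of the averaged intensity

**Proposition 2.** *Under (M1) and (M2),*

$$
\Big\langle\sup_t\|u(t)\|_j^2\Big\rangle\le Ce^{-c|j|}. \tag{10}
$$

*Proof.* We construct a weight that grows only where the absorbers control the field.

*The weight.* Maximal empty dyadic cubes are pairwise disjoint. To each one of side $Q\ge Q_0$ we attach the concentric open ball of radius $Q^2$, and call it *bad*. The large constant $Q_0$ is fixed below.

Call a site $j$ *good* if $B(j,1)$ is not covered by bad balls. If $j$ is good and $Q_m\ge Q_0$, then $|j-m|\ge Q_m^2-Q_m-1\ge2h_m$. Good sites therefore satisfy $\Pi_j\le h_*:=C_1Q_0^{4/3}\ln(2Q_0)$.

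Let $\ell(x)$ be the infimum of

$$
\mathrm{dist}(0,B_1)+\mathrm{dist}(B_1,B_2)+\dots+\mathrm{dist}(B_r,x)
$$

over finite chains of distinct bad balls. The empty chain contributes $|x|$. The function $\ell$ is 1-Lipschitz and constant on each bad ball.

Consider a chain whose cubes have centers $x_i$ and sides $Q_{(i)}$, and put $x_0=0$. By the triangle inequality, its length is at least

$$
\tfrac12|x|+\sum_{i=1}^r\big(\tfrac12|x_i-x_{i-1}|-2Q_{(i)}^2\big).
$$

Disjoint cubes are empty independently. Bounding $e^{-\ell(x)}$ by a sum over chains thus gives

$$
\langle e^{-\ell(x)}\rangle\le e^{-|x|/2}\sum_{r\ge0}\Big(C\!\!\sum_{Q\ge Q_0}e^{2Q^2-\nu_0Q^3/2}\Big)^r\le2e^{-|x|/2}, \tag{11}
$$

once $Q_0$ is large enough.

*The flux balance.* Let $\eta>0$ and $U=H^{-1}\chi$. Put $g=\mu\min\{\ell,J\}$, where $0<\mu\le1/4$ and $J$ is a cutoff. Multiply $HU=\chi$ by $e^g\bar U$, integrate, and take the imaginary part:

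$$
X:=\int We^g|U|^2\le\int e^g|\nabla g|\,|U|\,|\nabla U|+C\|U\|_0 . \tag{12}
$$

The gradient of $g$ vanishes on bad balls and is at most $\mu$ elsewhere. The rest of space is covered by balls $B(j,1)$ with $j$ good. On each of them the interior elliptic estimate gives $\|\nabla U\|_{B(j,1)}\le C(\|U\|_j+\|\chi\|_j)$.

Now apply Lemma 1 with $w=U$. Since $\sum_ke^{g(k)}f_k^2\le C(X+1)$, the integral on the right of Eq. (12) is at most

$$
C\mu e^{2h_*}\sum_{j,k}e^{-(1-\mu)|j-k|}e^{g(k)}f_k^2\le C\mu e^{2h_*}(X+1).
$$

Fix $\mu$ so small that this is at most $(X+1)/2$. Lemma 1 also gives $\|U\|_0\le Ce^{\Pi_0}(X+1)^{1/2}$. Hence $X+1\le Ce^{2\Pi_0}$.

A further application of Lemma 1, followed by $J\to\infty$, yields

$$
\|U\|_j^2\le C\exp[2\Pi_0+2\Pi_j-\mu\ell(j)].
$$

The right side is independent of $\omega$ and $\eta$. By Eq. (5), it also bounds $\sup_t\|u(t)\|_j^2$. Its average is at most

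$$
C\langle e^{8\Pi_0}\rangle^{1/4}\langle e^{8\Pi_j}\rangle^{1/4}\langle e^{-\ell(j)}\rangle^{\mu}\le Ce^{-\mu|j|/2},
$$

by the inequalities of Hölder and Jensen and by Eq. (11). $\blacksquare$

### D. Ring resonators made of Mie scatterers

Fix a radius $a>0$ such that $\mathrm{Prob}(|r_i-a|\le\eta)\ge c\eta$ for small $\eta$. By differentiation of measures, almost every $a$ with respect to the radius distribution has this property.

Place an even number $N$ of lossless spheres of radius $a$ at equal spacing on a circle of radius $R$. The circle lies in the plane $z=L/2$, and one sphere is centered at $(0,0,L/2)$. Let $\epsilon_*$ be the permittivity of this ring in vacuum.

With cylindrical coordinates $(r,\theta,z)$ about the axis of the ring, and $\theta=0$ at that sphere, define

$$
s=R\theta,\qquad y=(r-R,\;z-L/2),\qquad d=\frac{2\pi R}{N},\qquad q=\frac\pi d .
$$

The torus $\mathcal O=\{|y|<\delta_0R\}$ consists of $N$ mirror copies of the cell $\mathcal C=\mathcal O\cap\{|s|<d/2\}$. Let $E_1<E_2\le\dots$ be the Dirichlet eigenvalues of $-\Delta\phi=E\epsilon_*\phi$ on $\mathcal C$. Eigenfunctions are normalized by $\int_{\mathcal C}\epsilon_*\phi^2=1$.

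**Lemma 3.** *There are constants $\delta_0,\kappa,\Gamma,c,C>0$ with the following property. For every $\omega_0\in[1/2,1]$ and every sufficiently large even $N$, there is an $R\in[N/4n,N]$ such that $E_1=\omega_0^2$ and $E_2\ge\omega_0^2+\Gamma$. The positive ground state satisfies*

$$
\int_{\mathcal C}e^{2\kappa|y|}\phi_1^2\le C,\qquad \phi_1\ge c\ \text{ on }\{|s|\le d/4,\ |y|\le L+2\}. \tag{13}
$$

*Proof.* All estimates are uniform for $q\in[1/2,2n]$, which is the stated range of $R$.

*Binding.* Use the trial function $\cos(qs)\psi(y)$, where $\psi\in C_c^\infty(\mathbb R^2)$ equals one on $|y|\le a$. The sphere at $s=0$ adds a positive amount to the weighted norm. The Rayleigh quotient is therefore at most

$$
\frac{q^2\|\psi\|^2+\|\nabla\psi\|^2}{\|\psi\|^2+B_0}+O(1/R),
$$

with $B_0>0$ independent of $\psi$. In two dimensions a logarithmic cutoff achieves $\|\nabla\psi\|^2\le B_0/8\le q^2B_0/2$. Consequently, for large $N$,

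$$
E_1\le q^2-4\kappa^2, \tag{14}
$$

with some $\kappa>0$ independent of $\delta_0$.

Choose $\delta_0<1/2$ so that $q^2/(1+\delta_0)^2\ge q^2-\kappa^2$. The Dirichlet conditions at $s=\pm d/2$ imply

$$
\int_{\mathcal C}|\nabla v|^2\ge\frac{q^2}{(1+\delta_0)^2}\int_{\mathcal C}|v|^2\qquad\text{for }v\in H_0^1(\mathcal C). \tag{15}
$$

*Tuning.* At $q=\omega_0$, Eq. (14) gives $E_1<\omega_0^2$. At $q=2n\omega_0$, Eq. (15) and $\epsilon_*\le n^2$ give $E_1>\omega_0^2$. After rescaling lengths by $R$, the cell is fixed and $\epsilon_*$ varies continuously in $L^{3/2}$. Thus $E_1$ is continuous in $R$ and takes the value $\omega_0^2$.

*Decay.* Let $\phi$ be an eigenfunction with $E\le q^2-3\kappa^2$, and put $g=\kappa\max\{|y|-a,0\}$. Agmon's identity reads

$$
\int|\nabla(e^g\phi)|^2=\int\big(E\epsilon_*+|\nabla g|^2\big)e^{2g}\phi^2 .
$$

Apply Eq. (15) on the left, and use $\epsilon_*=1$ for $|y|>a$. This gives $\kappa^2\int_{|y|>a}e^{2g}\phi^2\le E$, proving the first bound in Eq. (13).

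*Positivity.* The weight of such a $\phi$ in $|s|>d/2-h$ is at most $Ch^2\|\nabla\phi\|^2\le Ch^2$. We can therefore fix $h\le d/4$ and $Y\ge L+2$, independently of $N$, so that at least $99\%$ of $\int\epsilon_*\phi^2$ lies in

$$
\mathcal K=\{|s|\le d/2-h,\ |y|\le Y\}.
$$

Harnack's inequality for the positive function $\phi_1$ now gives $c\le\phi_1\le C$ on $\mathcal K$. This proves the second bound.

*Gap.* We may assume $E_2\le E_1+\kappa^2$, so that $\phi_2$ is also concentrated on $\mathcal K$. The ground-state identity and Poincaré's inequality on $\mathcal K$ give, for some real $\alpha$,

$$
E_2-E_1\ge\int_{\mathcal K}\phi_1^2\,|\nabla(\phi_2/\phi_1)|^2\ge c\int_{\mathcal K}\epsilon_*(\phi_2-\alpha\phi_1)^2 .
$$

Over the whole cell, the last integral equals $1+\alpha^2$. The part outside $\mathcal K$ is at most $(1+\alpha^2)/50$. Hence $E_2-E_1$ is bounded below. $\blacksquare$

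### E. Excitation of a ring by the pulse

**Proposition 4.** *Under (M1)–(M3), $I(t)\ge\exp(-C\ln^3t)$ for all sufficiently large $t$.*

*Proof.* Choose $\omega_0\in[1/2,1]$ with $\hat p(\omega_0)\ne0$ and $\omega_0^2>1-\Gamma/2$. This is possible because $1$ belongs to the support of $\hat p$. The second mode of the cell then lies above the pulse band. Let $N$ be the smallest even integer exceeding $(16n/\kappa\delta_0)\ln t$, take $R$ from Lemma 3, and put $\eta=t^{-9}$.

*The event.* Let $\mathcal E$ be the event that exactly $N$ balls meet $\mathcal O$, and that they are scatterers approximating the ring. Specifically, each center and radius is within $\eta$ of its nominal value, and each conductivity is at most $\eta$.

The expected number of balls meeting $\mathcal O$ is $O(R^3)$. The Poisson law and (M3) give

$$
\mathrm{Prob}(\mathcal E)\ge(c\eta^{m_0+4})^Ne^{-CR^3}\ge e^{-C\ln^3t}. \tag{16}
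$$

On $\mathcal E$ we have $\|\epsilon-\epsilon_*\|_{L^3(\mathcal O)}\le C(N\eta)^{1/3}$, and $\gamma\le\eta$ in $\mathcal O$. The medium outside the torus is arbitrary.

*Reduction to the cell.* Let $\zeta$ be an axially symmetric cutoff supported in $\mathcal O$, equal to one for $|y|\le\delta_0R/2$, with $|\nabla\zeta|+|\Delta\zeta|\le C/R$. Let $\mathcal S$ be the orthogonal projection onto functions that are odd under reflection in every cell wall. On its range, the Dirichlet operator $A=-\epsilon_*^{-1}\Delta$ in $\mathcal O$ has the spectrum $E_1,E_2,\dots$.

The function $v=\mathcal S(\zeta u)$ satisfies

$$
\epsilon_*\partial_\tau^2v-\Delta v=\mathcal S(p\chi+F_1+F_2), \tag{17}
$$

where

$$
F_1=-\zeta\big[(\epsilon-\epsilon_*)\partial_\tau^2u+\gamma\,\partial_\tau u\big],\qquad
F_2=-2\nabla\zeta\cdot\nabla u-(\Delta\zeta)u .
$$

Equation (4) and the embedding $H^1\subset L^6$ give $\|F_1\|\le Ct^{-2}$ and $\|F_2\|\le C/N$ at all times $\tau$.

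Let $\Phi$ be the odd extension of $N^{-1/2}\phi_1$ to the torus. Write $v=\alpha(\tau)\Phi+v_\perp$, with orthogonality taken in the weight $\epsilon_*$.

*The ring amplitude.* Since $d/4\ge\pi/8n$, the source lies in the set where Eq. (13) bounds $\phi_1$ below. Thus $\int\Phi\chi\ge cN^{-1/2}$. The function $F_2$ is supported in $|y|\ge\delta_0R/2$, so $|\int\Phi F_2|\le Ce^{-\kappa\delta_0R/2}\le Ct^{-2}$. Therefore

$$
\ddot\alpha+\omega_0^2\alpha=p(\tau)\int\Phi\chi+O(t^{-2}).
$$

Integrate from $-t$ to $t$, using Eq. (4) for the initial values and $\hat p(-\omega_0)=0$:

$$
\alpha(t)=\frac{i\hat p(\omega_0)}{2\omega_0}e^{-i\omega_0t}\int\Phi\chi+O(1/t).
$$

It follows that $|\alpha(t)|\ge cN^{-1/2}$.

*The remainder.* We have $\ddot v_\perp+A_\perp v_\perp=F_\perp$, where $A_\perp\ge1+\Gamma/2$ and $\|F_\perp(\tau)\|\le C(|p(\tau)|+1/N)$. The time spectrum of $v_\perp$ lies in $[\omega_-,1]$.

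Choose a smooth function $\vartheta(\omega)$ that equals one near this band and is supported in $\omega^2<1+\Gamma/4$. Then $v_\perp$ is the time convolution of $F_\perp$ with the inverse Fourier transform of $\vartheta(\omega)(A_\perp-\omega^2)^{-1}$. That kernel has norm at most $C(1+|\tau|)^{-3}$, uniformly in $N$. Hence $\|v_\perp(t)\|\le C/N$.

*Detection.* The layer $\mathcal D=\{L<z<L+1\}$ is invariant under the reflections, and Eq. (13) gives $\|\Phi\|_{\mathcal D}\ge c$. On $\mathcal E$ we obtain

$$
\|u(t)\|_{\mathcal D}\ge\|v(t)\|_{\mathcal D}\ge cN^{-1/2}-C/N .
$$

Thus $I(t)\ge c\,\mathrm{Prob}(\mathcal E)/N$ for large $t$. Equation (16) completes the proof. $\blacksquare$

### F. Decay in the absence of large voids

**Proposition 5.** *Under (M1) and (M2), for sufficiently large $t$,*

$$
I(t)\le\exp\big[-c(\ln t/\ln\ln t)^\beta\big]
$$

*with $\beta=9/4$. For a slab with bounded radii, the bound holds with $\beta=3$.*

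*Proof.* Add an absorber at every lattice point outside $B(0,4t)$. Finite propagation speed leaves $G(\tau)$ unchanged for $\tau\le3t$. By Eq. (3), $u(t)$ changes by $O(e^{-c\sqrt t})$ in norm.

Take a dyadic $Q$ with $2L+2\le Q\le t$. Except with probability $Ct^3e^{-\nu_0Q^3/2}$, the modified medium has no empty cube of side $Q$. On this event, summing Eq. (8) at $\eta=0$ gives

$$
\|w\|\le M^{1/2}f,\qquad f^2=\|\sqrt W\,w\|^2+\|Hw\|^2,\qquad \ln M=CQ^{4/3}\ln Q. \tag{18}
$$

Since $\|\sqrt W\,w\|^2\le\|w\|\,\|Hw\|$, we have $\|w\|\le CM\|Hw\|$. The same holds for the adjoint, so $\|H^{-1}\|\le CM$ on the pulse band.

The inverse is analytic within distance $c/M$ of the band. Cauchy's estimates and $k$ integrations by parts in Eq. (5) give

$$
\|u(t)\|\le CM(CMk^2/t)^k .
$$

If $M\le\sqrt t$, a choice $k\simeq ct^{1/4}$ makes this $O(e^{-ct^{1/4}})$. On the exceptional event we use Eq. (4). Therefore

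$$
I(t)\le Ce^{-ct^{1/4}}+Ct^3e^{-\nu_0Q^3/2}. \tag{19}
$$

Taking $Q\simeq c(\ln t/\ln\ln t)^{3/4}$ proves the first assertion.

For the second, suppose that $\epsilon=1$ for $|z|>Z_0$. We show that Eq. (18) holds with $\ln M=CQ\ln Q$ for $Q\ge Z_0$. The choice $Q\simeq c\ln t/\ln\ln t$ in Eq. (19) then finishes the proof. Put $Z=50Q$.

*Outside the slab.* Consider a ball $B(x,40Q)$ on which $\epsilon=1$, and an absorber center $b$ within $2Q$ of $x$. The auxiliary function $\psi=e^{\omega x_4}w$ on $\mathbb R^4$ satisfies $-\Delta_4\psi=e^{\omega x_4}(Hw+iWw)$. With $\delta=\min\{a_0,1/24\}$, take

$$
\Theta=[B(x,2Q)\setminus B(b,\delta)]\times(-Q,Q),\qquad \Omega=B(x,40Q)\times(-40Q,40Q).
$$

Rescale lengths by $Q$ and apply Eq. (6) at $(b,0)$, with $D=4$ and $V=0$. The sets now have bounded size, the small radius is $\delta/Q$, and the factor $e^{\omega x_4}$ costs at most $e^{CQ}$. The argument for Eq. (9) therefore applies with $Q^{4/3}$ replaced by $Q$. Summing squares over a grid of such balls gives

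$$
\|w\|_{|z|>Z}\le C\lambda\|w\|+e^{C(Q+\ln\frac1\lambda)\ln Q}f. \tag{20}
$$

*Across the slab.* If $v\in H^2$ vanishes for large positive $z$, then for every $\Lambda>0$

$$
\sup_ze^{\Lambda z}\|v(\cdot,z)\|\le\frac1\Lambda\int e^{\Lambda z}\|(\Delta+\omega^2)v(\cdot,z)\|\,dz. \tag{21}
$$

To see this, Fourier transform in $\boldsymbol\rho$ and put $\varkappa^2=|\mathbf q|^2-\omega^2$. For $\varkappa^2<\Lambda^2$, invert $\partial_z^2-\varkappa^2$ with the kernel $\sinh[\varkappa(z'-z)]/\varkappa$ on $z'>z$. Otherwise use $-e^{-\varkappa|z-z'|}/2\varkappa$. After multiplication by $e^{\Lambda(z-z')}$, both kernels are bounded by $1/\Lambda$. Minkowski's inequality and Plancherel's theorem give Eq. (21).

Apply this to $w$, cut off smoothly between $z=Z+1$ and $z=Z+2$. For $\Lambda=4Z_0n^2$, the term $\omega^2(\epsilon-1)v$ can be moved to the left. The interior elliptic estimate controls the cutoff terms, and we obtain

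$$
\|w\|\le e^{CQ}\big(\|w\|_{|z|>Z}+f\big).
$$

Combining this with Eq. (20), for $\lambda=e^{-C'Q}$ and $C'$ large, proves the improved form of Eq. (18). $\blacksquare$

## III. Results and discussion

### A. Long-time behavior of the width and the transmitted intensity

**Theorem.** *Assume (M1) and (M2). At every time for which $I(t)>0$,*

$$
\sigma^2(t)\le C+C\ln_+^2\frac1{I(t)}, \tag{22}
$$

*where $\ln_+=\max\{\ln,0\}$. If (M3) also holds, there is a $t_0$ such that, for all $t\ge t_0$,*

$$
\sigma^2(t)\le C\ln^6t, \tag{23}
$$

$$
e^{-C\ln^3t}\le I(t)\le e^{-c(\ln t/\ln\ln t)^\beta}. \tag{24}
$$

*Here $\beta=9/4$ in general. For a slab with bounded radii $\beta=3$, so that $I(t)=\exp[-(\ln t)^{3+o(1)}]$.*

*Proof.* Split the numerator of Eq. (2) at $\rho=r$. Proposition 2 gives

$$
\sigma^2(t)\le r^2+\frac{Ce^{-cr}}{I(t)} .
$$

The choice $r=c^{-1}\ln_+[1/I(t)]$ proves Eq. (22). Propositions 4 and 5 give Eq. (24). Its lower bound, inserted in Eq. (22), gives Eq. (23). $\blacksquare$

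In the bulk, separate absorbers are unnecessary if a positive fraction of the scatterers is lossy. Those with radius at least $a_0$ and conductivity at least $\gamma_0$ can play their role, for suitable $a_0$ and $\gamma_0$. Indeed, Lemma 1 and Propositions 2 and 5 never use independence between the absorbers and $\epsilon$.

### B. Interpretation of the plateau and the tail

The theorem contains no condition on $kl_s$. It includes monodisperse spheres and Gaussian distributions of positive radii, with $n=2.7$ or any other index above one, at any filling. It also includes a completely passive slab with absorbers only in its surroundings.

The cancellation of absorption from the width [4] therefore does not extend to loss that is random in space. In a bulk powder, any positive concentration of absorbers forces $\sigma^2(t)/t^\alpha\to0$ for every $\alpha>0$, however the undoped powder transports light. If the undoped powder is diffusive, the limits of weak doping and long time cannot be interchanged.

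This proves, for the present model and in the long-time limit, the suggestion of [5] that a strongly suppressed width need not indicate localization. The same caution applies to the tail. Interference is responsible for it, as proposed in [5], but a single ring of $O(\ln t)$ spheres already produces the lower bound. No Anderson transition is required. Equation (22) shows further that the two signatures are linked: in the presence of random absorbers, a sufficiently slow tail by itself enforces a narrow profile.

### C. Range of validity

Equations (23) and (24) are asymptotic statements about the ensemble average, which at these times is governed by rare realizations. We have not estimated $t_0$, and it may lie far beyond experimental windows. The theorem does not describe a typical single sample and does not contradict the finite-time measurements in [1,2]. Nor does it prove a strictly bounded width, or that the power six is optimal.

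The field is scalar and the spheres may overlap. For the slab, the exterior absorbers are used to attenuate light traveling along the faces, and no claim is made for a perfectly transparent exterior. If all spheres have the same nonzero loss, Eq. (22) and the upper bound in Eq. (24) remain valid, but Proposition 4 does not apply. Gain is outside the hypotheses.

## IV. Conclusions

We have obtained transverse confinement and a nonexponential time-of-flight tail, previously computed within self-consistent theory [5], as consequences of the wave equation for powders with spatially varying loss. The averaged mean square width grows at most as $\ln^6t$ at every scattering strength. For a slab with bounded radii, the logarithmic exponent of the tail is exactly three. Both conclusions hold for arbitrarily weak and dilute absorbers, so neither long-time signature can by itself identify an Anderson transition of the lossless medium. Extending the argument to vector waves and amplifying scatterers, and determining the crossover time from diffusion, remain open.
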